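\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{ass}{Assumption}

\newcommand{\Oc}{\mathcal{O}}
\newcommand{\W}{\mathfrak{W}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\Al}{\mathfrak{A}_{\mathrm{lin}}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\la}{\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sk}[2]{\langle #1,#2\rangle}

\title{Local observables in perturbative quantum gravity\\ and gauge theory}
\author{Claude}
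\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In perturbative algebraic quantum field theory, the observables of a gauge theory in a region $\Oc$ are the cohomology of the interacting BRST charge. Assuming the quantum master equation, we compute this cohomology for a class of theories that includes Einstein gravity and Yang--Mills theory. If the background has no infinitesimal symmetry in $\Oc$, every observable of the linearized theory extends, to all orders in the coupling and in loops, to a gauge invariant observable localized in $\Oc$. The interacting algebra is then a flat deformation of the linearized one. For gravity in four or more dimensions this is sharp: in a region with non-compact Cauchy surfaces, all linearized observables extend if and only if there is no Killing field. If the symmetries of such a region form a compact semisimple group, exactly the invariant observables extend.
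\end{abstract}

\tableofcontents

\section{Introduction}

Perturbative algebraic quantum field theory constructs interacting models on globally hyperbolic spacetimes as nets of algebras of formal power series \cite{BF,HW1,HW2}. Local symmetries are handled by the BRST and Batalin--Vilkovisky (BV) methods. This was done for electrodynamics in \cite{DF}, for Yang--Mills theory in \cite{H}, in general in \cite{FR}, and for gravity in \cite{BFR}. One first builds an algebra of fields $\F(\Oc)$, ghosts included, and then takes the cohomology of the quantum BV operator $\hat s$. Rejzner \cite{R} showed that on-shell $\hat s$ is the commutator with the interacting BRST charge $Q$. The algebra of observables of a region $\Oc$ is thus
\begin{equation}\label{def:A}
\A(\Oc)=H^0\big(\F(\Oc),\,i[Q,\cdot\,]\big).
\end{equation}

This definition does not say what $\A(\Oc)$ contains. For gravity it is not even clear that it contains more than the constants, since diffeomorphisms move points. Torre \cite{To} excluded observables given by local densities on a Cauchy surface of a closed universe. Donnelly and Giddings \cite{DG} found that on Minkowski spacetime an operator carrying Poincar\'e charges needs a dressing that reaches infinity. On the positive side, there are relational observables wherever curvature scalars can serve as coordinates \cite{K,BFR}. That construction fails near any point where the metric is, say, flat or Kerr, and it does not determine the algebra. Closest to the present work, Antonini, Chen, Maxfield and Wang \cite{ACMW} gave physical arguments that compactly supported invariant operators exist to all orders when the background has no isometries. To our knowledge this has not been proved in the renormalized theory, and \eqref{def:A} has not been computed.

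Our main result, Theorem \ref{main}, does this. Let $\la$ be the coupling constant and $\Al(\Oc)$ the Wick algebra of observables of the linearized quantum theory. Let $\kk(\Oc)$ be the Lie algebra of gauge parameters on $\Oc$ that fix the background; for gravity these are the Killing fields. We prove that
\begin{equation}\label{intro1}
\kk(\Oc)=0\quad\Longrightarrow\quad \A(\Oc)\cong\Al(\Oc)[[\la]]
\end{equation}
as modules, with the product deforming that of $\Al(\Oc)$, and that the cohomology vanishes in every other ghost number. So each graviton or matter observable has a renormalized, gauge invariant extension that commutes with everything spacelike to $\Oc$. No genericity is needed where the observable is supported. It suffices that $\Oc$ meets a small open set without symmetries.

Now let $\Oc$ have non-compact Cauchy surfaces and arbitrary $\kk(\Oc)$. Then only $\kk(\Oc)$-invariant elements of $\Al(\Oc)$ can extend. If $\kk(\Oc)$ comes from a compact semisimple group, all of them do:
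\begin{equation}\label{intro2}
\A(\Oc)\cong\Al(\Oc)^{\kk(\Oc)}[[\la]].
\end{equation}
This covers Yang--Mills theory with a semisimple group around the trivial connection.

All statements concern formal power series in $\la$. As in \cite{R}, the quantum master equation is a hypothesis. We do not construct states, and we do not need a gauge invariant Hadamard two-point function, which is a delicate matter for gravity \cite{R,G,GMW}.

The difficulty is that a dressing has a kernel that is both singular and non-local, so renormalized time-ordered products cannot be applied to it. We therefore never renormalize a dressing. Instead we show that $\F(\Oc)$ reduces modulo $\la$ to the free Wick algebra of the same region, and that the free BRST complex has a homotopy which preserves both localization in $\Oc$ and the wave front set condition.

Section 2 describes the classical theories and inverts the gauge operator with control of supports. Section 3 computes the cohomology of the free quantum theory and recalls the interacting one. Section 4 treats the BRST charge, the local algebras and the observables.

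\section{Classical field theory}

\subsection{Kinematical structure}

Let $M$ be a connected globally hyperbolic spacetime. A \emph{region} is a connected, causally convex open set $\Oc\subset M$. It is \emph{spatially open} if its Cauchy surfaces are not compact. We put $J(C)=J^+(C)\cup J^-(C)$. We write $\Gamma_c$ for smooth sections with compact support and $\Gamma_C$ for those supported in $C$.

\begin{lemma}\label{geo}
For each compact $C\subset\Oc$ there is a temporal function $t$ on $M$, whose level sets are Cauchy surfaces, such that $J(C)\cap\{|t|\le\varepsilon\}\subset\Oc$ for small $\varepsilon$.
\end{lemma}
\begin{proof}
In a smooth spacelike Cauchy surface $\Sigma'$ of $\Oc$, choose a compact hypersurface with boundary that contains $J(C)\cap\Sigma'$. It is acausal in $M$. By \cite{BS} it extends to a spacelike Cauchy surface $\Sigma$ of $M$, which is the zero set of a temporal function with Cauchy level sets. Every inextendible causal curve through $C$ meets $\Sigma$ at the point where it meets $\Sigma'$. So $J(C)\cap\Sigma\subset\Oc$, and the claim follows by compactness.
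\end{proof}

A \emph{switch-on function} is a smooth function $\chi$ that equals $0$ in the past of one Cauchy surface and $1$ in the future of a later one. The closed set $Z_\chi$ between the two is its \emph{slab}. A set is \emph{late} for $\chi$ if it lies strictly to the future of the slab.

\subsection{Dynamics and symmetries}

Fix a solution of the field equations on $M$, called the background. Perturbations $\ph$ and gauge parameters are sections of bundles $E_1$ and $E_0$. Both have non-degenerate fibre metrics, and $\dagger$ denotes the formal adjoint. The linearized equation is $P\ph=0$ with $P=P^\dagger$. Linearized gauge transformations are given by a first order operator $K$ with $PK=0$. The symmetry algebra of a region is
\[
\kk(\Oc)=\{\xi\in\Gamma(\Oc,E_0)\mid K\xi=0\}.
\]

\begin{ass}\label{a1}
The operators $\Box_0=K^\dagger K$ and $\Box_1=P+KK^\dagger$ are normally hyperbolic.
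\end{ass}

\begin{ass}\label{a2}
The principal symbol of $K$ is injective. There are a bundle $\mathbb T$ with a connection $\mathbb D$, differential operators $L,L'$ and a bundle map $p:\mathbb T\to E_0$ such that $pL=1$ and $\mathbb DL=L'K$.
\end{ass}

By Assumption \ref{a2}, $L\xi$ is parallel for $\xi\in\kk(\Oc)$. Hence $\kk(\Oc)$ is finite dimensional, and its elements are determined by their restriction to any open subset.

The field multiplet is $\Phi=(\ph,B,c,\bar c)$, and the gauge fixing fermion is $\Psi=\sk{\bar c}{K^\dagger\ph+\frac12B}$, up to conventional factors. After rescaling fields and antifields by $\la$, the gauge fixed BV action is
\[
S=S_0+\theta_0+\sum_{k\ge1}\la^kS_k ,
\]
where $S_k$ is local of degree $k+2$. The quadratic functional $S_0$ contains no antifields, and $\theta_0$ generates the free BRST operator $\gamma_0$. The free equations and transformations are
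\[
\Box_1\ph=0,\quad B=-K^\dagger\ph,\quad \Box_0c=\Box_0\bar c=0;\qquad \gamma_0\ph=Kc,\quad\gamma_0\bar c=B,\quad\gamma_0c=\gamma_0B=0 .
\]
Put $s=\{S,\cdot\}$. For $\xi\in\kk(\Oc)$, let $\iota_\xi$ be the odd derivation that shifts $c$ by $\xi$.

\begin{ass}\label{a3}
The algebra $\kk(\Oc)$ acts on the fields over $\Oc$ by differential operators $\Lc_\xi$ that preserve $S_0$ and commute with $\gamma_0$. They satisfy $\iota_\xi s\Phi=\la\Lc_\xi\Phi$ and $[\Lc_\xi,\iota_\eta]=\iota_{[\xi,\eta]}$. Moreover, $\iota_\xi$ maps the antifield-free part of $S_1$ to a total derivative.
\end{ass}

Assumption \ref{a3} is not used in the proof of \eqref{intro1}.

\begin{exa}[Gravity and Yang--Mills theory]
For an Einstein metric $g$, let $K\xi$ be the Lie derivative of $g$ along $\xi$, and let the fibre metric on symmetric tensors include trace reversal. Then $K^\dagger\ph=0$ is the de Donder gauge and Assumption \ref{a1} holds \cite{FH,HS}. For Assumption \ref{a2}, take $\mathbb T=T^*M\oplus\Lambda^2T^*M$ and $L\xi=(\xi_a,\nabla_{[a}\xi_{b]})$, and let $\mathbb D$ be Killing transport. The relation $\mathbb DL=L'K$ is the standard formula for $\nabla\nabla\xi$ in terms of the curvature and $\nabla K\xi$. For Yang--Mills theory, $K=\mathbb D$ is the covariant differential of the background connection. Minimally coupled scalar fields may be added to either theory.

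In both cases we let $\bar c$ and $B$ transform covariantly, so that $s\bar c=B+\la\Lc_c\bar c$. This differs from $s\bar c=B$ by a redefinition of $B$. Then $\iota_\xi s+s\iota_\xi=\la\Lc_\xi$ on fields, where $\Lc_\xi$ is the Lie derivative or the gauge rotation. The ghosts enter the antifield-free action only through $s\Psi$, and $\iota_\xi s\Psi=\la\Lc_\xi\Psi$ is a total derivative. So Assumption \ref{a3} holds.
\end{exa}

The next lemma gives a solution operator of Bogovskii type. Compactly supported solutions of underdetermined elliptic equations are familiar from gluing constructions \cite{CS,De}. We prove the version we need.

\begin{lemma}\label{bog}
Let $\xi_1,\dots,\xi_r$ be a basis of $\kk(\Oc)$, and let $e^a\in\Gamma_c(\Oc,E_0)$ satisfy $\sk{\xi_a}{e^b}=\delta_a^b$. For each compact $C\subset\Oc$ there is a pseudodifferential operator $G$ of order $-1$, with kernel compactly supported in $\Oc\times\Oc$, such that
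\begin{equation}\label{G}
K^\dagger Gf=f-\sum_a\sk{\xi_a}{f}e^a\qquad\text{whenever }\supp f\subset C .
\end{equation}
\end{lemma}
\begin{proof}
Fix a compact $C_0\subset\Oc$ with non-empty interior. We first show that for each compact $C'\subset\Oc$ there are continuous linear maps $\tau:\Gamma_{C'}\to\Gamma_{C_0}$ and $\kappa:\Gamma_{C'}\to\Gamma_c(\Oc)$ with
\begin{equation}\label{transport}
f=\tau f+K^\dagger\kappa f .
\end{equation}
Since $\Oc$ is connected, a partition of unity lets us assume that the time-one flow of a vector field $v$, compactly supported in $\Oc$, carries $C'$ into $C_0$. View $g_0=p^\dagger f$ as a functional on sections of $\mathbb T$. Let $g_\rho$ be its parallel transport along the flow for time $\rho$. Then $\partial_\rho g_\rho=\mathbb D^\dagger(v\otimes g_\rho)$. Integrate from $0$ to $1$ and apply $L^\dagger$. Since $L^\dagger p^\dagger=1$ and $L^\dagger\mathbb D^\dagger=K^\dagger L'^\dagger$, this gives \eqref{transport}.

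The symbol of $K^\dagger$ is surjective. So there is a properly supported $G_0$ of order $-1$ on $\Oc$ with $K^\dagger G_0=1-E$, where $E$ is smoothing. On the Fr\'echet space $\Gamma_{C_0}$ the operator $\tau E$ is compact, and $1-\tau E=K^\dagger(G_0+\kappa E)$. By Riesz theory, $1-\tau E$ has a continuous right inverse modulo an operator of finite rank. Together with \eqref{transport}, this gives for each $C'$ a decomposition
\[
f=K^\dagger\kappa' f+\sum_j\mu_j(f)f_j,\qquad f\in\Gamma_{C'},
\]
with $\kappa'$ and $\mu_j$ continuous and finitely many $f_j$ that do not depend on $C'$.

We may take the $f_j$ linearly independent modulo $K^\dagger\Gamma_c(\Oc)$. Then the $\mu_j$ do not depend on $C'$ and annihilate $K^\dagger\Gamma_c(\Oc)$. They are therefore distributions with $K\mu_j=0$, and they are smooth by ellipticity. Every element of $\kk(\Oc)$ annihilates $K^\dagger\Gamma_c(\Oc)$, so the $\mu_j$ form a basis of $\kk(\Oc)$. After changing $\kappa'$ by an operator of finite rank, we may replace $(\mu_j,f_j)$ by $(\xi_a,e^a)$.

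Finally put $G=(G_0+\kappa'E)\zeta$, where $\zeta\in C_c^\infty(\Oc)$ equals $1$ near $C$. The term $\kappa'E\zeta$ has a smooth, compactly supported kernel. Since $\sk{\xi_a}{Ef}=\sk{\xi_a}{f}$, we obtain \eqref{G}.
\end{proof}

\section{Quantization}

We set $\hbar=1$; loops are then counted by powers of $\la$. Commutators and derivations are graded.

\subsection{Free theory}

A \emph{microcausal kernel} of degree $n$ is a graded symmetric, compactly supported distribution on $M^n$ whose wave front set avoids $\overline V_+^n\cup\overline V_-^n$. It defines a polynomial functional of $\Phi$. Let $\W$ be the space of finite sums of such functionals, modulo those that vanish on all free solutions. It carries the star product defined by a Hadamard bisolution $\omega$. We require neither positivity nor gauge invariance of $\omega$.

For open $U$, let $\W(U)$ consist of the classes that have kernels supported in $U^n$. For a region this is the algebra obtained by regarding $U$ as the spacetime. Linear fields are written $\Phi(u)$. On-shell we may eliminate $B$. We write $\Box$ for the wave operator on $(\bar c,\ph,c)$ and $\Delta$ for its causal propagator.

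A sequence converges in $\W(U)$ if its degrees are bounded and it has kernels, supported in a fixed compact set, that converge in H\"ormander's sense for a fixed microcausal cone. ``Continuous'' means sequentially continuous. The product is continuous, and polynomials in linear fields are dense \cite{HW1}. This gives:
\begin{itemize}
\item[(W1)] A continuous derivation on $\W(U)$ is determined by its values on linear fields. In particular, an element commuting with all $\Phi(u)$, $\supp u\subset U$, commutes with $\W(U)$.
\end{itemize}

We need to apply operators to single variables of a kernel. Call an operator \emph{admissible} if it preserves compactness of supports and is built from differential operators, pseudodifferential operators with compactly supported kernels, and $\Delta$. Its wave front relation contains only pairs of non-zero covectors, and one member of a pair lies in $\overline V_\pm$ only if the other does. By \cite[Thm.~8.2.14]{Ho}, an admissible operator applied to one variable preserves the microcausal condition and is continuous.

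For a switch-on function $\chi$, the operator $\pi=[\Box,\chi]\Delta$ is admissible. It satisfies
\[
\pi\Box=0,\qquad 1-\pi=\Box\big((1-\chi)\Delta^R+\chi\Delta^A\big),\qquad\Delta\pi=\Delta,\qquad\pi^2=\pi .
\]
So each class has a unique kernel $t$ with $\pi^{\otimes n}t=t$. We record two consequences.
\begin{itemize}
\item[(W2)] If $U$ is causally convex and $U'\subset U$ is a neighbourhood of a Cauchy surface of $U$, then $\W(U')=\W(U)$ \cite{CF}.
\item[(W3)] Let $C\subset\Oc$ be compact. If $Y\in\W$ commutes with all linear fields spacelike to $C$, then $Y\in\W(\Oc)$.
\end{itemize}
For (W3), the hypothesis says that $\Delta^{\otimes n}t$ is supported in $J(C)^n$ for each kernel $t$ of $Y$. By Lemma \ref{geo} we can choose $\chi$ with $J(C)\cap Z_\chi\subset\Oc$. Then $\pi^{\otimes n}t$ is supported in $\Oc^n$.

\subsection{Cohomology of the free theory}

Since $\Delta$ is invariant under $\gamma_0$, the distribution $(\gamma_0\otimes1+1\otimes\gamma_0)\omega$ is graded symmetric. Its wave front set is of Hadamard type, so it is smooth. Hence $\gamma_0$ extends from linear fields to a continuous derivation $D_0$ of $\W$, which is the operator $\gamma_0^H$ of \cite{R}. It is the sum of $\gamma_0$, acting on each variable of a kernel, and a contraction with this smooth function, which lowers the degree by two.

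In the same way $\Lc_\xi$ extends to a continuous derivation of $\W(\Oc)$. The shift $\iota_\xi$ is one as well, because $\Box_0\xi=0$. By (W1), $D_0^2=0$, and the commutation relations of $D_0$, $\iota_\xi$ and $\Lc_\xi$ are those of the classical theory. In particular $[\iota_\xi,D_0]=0$. We grade by ghost number and define
\[
\Al(\Oc)=H^0(\W(\Oc),D_0).
\]

\begin{prop}\label{free}
Let $\Oc$ be a region.
\begin{itemize}
\item[(i)] If $\kk(\Oc)=0$, then $H^k(\W(\Oc),D_0)=0$ for all $k\ne0$.
\item[(ii)] If $\Oc$ is spatially open, then $H^k(\W(\Oc),D_0)=0$ for $k<0$, and a class in $H^1$ vanishes if all $\iota_\xi$ annihilate it.
\item[(iii)] In either case, if $Y$ is $D_0$-exact of ghost number $0$ and degree at most $n$, then its part of degree $n$ is $\gamma_0$-exact.
\end{itemize}
\end{prop}
\begin{proof}
We regard $\Oc$ as the spacetime, fix a switch-on function $\chi$ on it, and use kernels with $\pi^{\otimes n}t=t$. We first prove (i) and (ii) with $\gamma_0$ in place of $D_0$.

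Test sections for $\bar c$, $\ph$ and $c$ have ghost numbers $-1$, $0$ and $1$. On them $\gamma_0$ acts by the operator $\partial$ which equals $-\pi K$, $\pi K^\dagger$ and $0$ respectively. Both $K$ and $K^\dagger$ intertwine $\Box_0$ with $\Box_1$, so $\partial\pi=\partial$ and $\partial^2=0$.

Let $t$ be a cocycle of degree $n$, supported in the interior of $C^n$ with $C$ compact. If $\kk(\Oc)\neq0$, then $\Oc$ is spatially open and $\Oc\setminus J(C)$ is a non-empty open set. We choose the sections $e^a$ supported there. Let $C_1$ be a compact neighbourhood of $J(C)\cap Z_\chi$, and let $G$ be the operator of Lemma \ref{bog} for $C_1$. The adjoint of \eqref{G} states that
\begin{equation}\label{Gadj}
G^\dagger K\eta=\eta-\sum_a\sk{e^a}{\eta}\xi_a\qquad\text{on the interior of }C_1
\end{equation}
for every section $\eta$. Let $\zeta$ be supported in that interior and equal to $1$ near $J(C)\cap Z_\chi$. Define an admissible operator $h$, lowering the ghost number by one, by
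\[
h=\pi G\pi\ \text{ in ghost number }1,\qquad h=-\pi\zeta[\Box,\chi]G^\dagger\Delta\ \text{ in ghost number }0 .
\]

Let $f$ and $w$ be supported in $C$, with ghost numbers $1$ and $-1$. By \eqref{G},
\[
\partial hf=\pi K^\dagger G\pi f=\pi f-\sum_a\sk{\xi_a}{f}\pi e^a .
\]
By \eqref{Gadj}, and because $\sk{e^a}{\Delta w}=0$,
\[
h\partial w=\pi\zeta[\Box,\chi]G^\dagger K\Delta w=\pi\zeta[\Box,\chi]\Delta w=\pi w .
\]
The operator $\Pi=\pi-\partial h-h\partial$ is an admissible chain map. On sections supported in $C$, it vanishes in ghost number $-1$ and equals $\sum_a\sk{\xi_a}{\cdot}\pi e^a$ in ghost number $1$.

The operator $\sum_j\Pi^{\otimes(j-1)}\otimes h\otimes\pi^{\otimes(n-j)}$, followed by symmetrization, is a homotopy between the identity and $\Pi^{\otimes n}$. It preserves microcausal kernels supported in $\Oc^n$. Hence $t$ is cohomologous to $\Pi^{\otimes n}t$, which does not contain $\bar c$ and contains $c$ only through the $c(e^a)$. This proves the vanishing statements. In ghost number $1$ we have $\Pi^{\otimes n}t=\sum_ac(e^a)\,t_a$, where $t_a=\iota_{\xi_a}\Pi^{\otimes n}t$ is cohomologous to $\iota_{\xi_a}t$. If these are all exact, so is $t$.

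We pass to $D_0$ by induction on the degree. The top part of a $D_0$-cocycle is a $\gamma_0$-cocycle. If that is $\gamma_0$-exact, subtracting a $D_0$-coboundary lowers the degree. This gives the vanishing statements. For (iii), let $Y=D_0X$. If $X$ has degree greater than $n$, its top part is a $\gamma_0$-cocycle of ghost number $-1$, so we can lower the degree of $X$ without changing $Y$. Thus we may assume that $X$ has degree at most $n$, and (iii) follows.

Finally, let $Y$ be a cocycle of ghost number $1$ with top part $t$, and let all $\iota_\xi Y$ be exact. By (iii) all $\iota_\xi t$ are $\gamma_0$-exact. So $t$ is $\gamma_0$-exact, and the induction applies again.
\end{proof}

By (iii), $1\neq0$ in $\Al(\Oc)$. Moreover, let $K^\dagger u=0$. Then $\ph(u)$ is a cocycle, and it is exact if and only if $u=Kw+\Box_1v$ for some test sections $w,v$. Applying $K^\dagger$ gives $w=-K^\dagger v$, that is $u=Pv$. So $\Al(\Oc)$ contains the usual linear observables of \cite{FH,HS}, with their canonical commutation relations.

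\subsection{Interacting theory}

We use renormalized time-ordered products $T$ of polynomial local functionals, with antifields as external variables \cite{BF,HW2,H}. They are graded symmetric, satisfy causal factorization, commute with shifts of the fields, and are supported in the union of the supports of their arguments. Let $\Sc(V)=T(e^{iV})$ be the S-matrix, and let $\delta_0=\{S_0,\cdot\}$. The image of $\delta_0$ vanishes on-shell. The anomalous Master Ward identity \cite{BD,H,FR,Fr} states that
\begin{equation}\label{MWI}
\delta_0\Sc(V)=i\,T\big(e^{iV}\otimes\Qc(V)\big),\qquad\Qc(V)=\{S_0,V\}+\tfrac12\{V,V\}-i\triangle(V).
\end{equation}
The anomaly $\triangle$ is a formal series of multi-differential operators. It starts at one loop, and each loop lowers the polynomial degree by two.

\begin{ass}[Quantum master equation]\label{a4}
There is an interaction $V=\theta_0+\sum_{k\geq1}\la^kV_k$ of ghost number $0$, where $V_k$ is $S_k$ plus local counterterms of degrees $k,k-2,\dots$, with the following property. Let $V_f$ be obtained by multiplying the Lagrangian density of $V$ by $f\in C_c^\infty(M)$. Then the support of $q_f=\Qc(V_f)$ does not meet the interior of $\{f=1\}$.
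\end{ass}

This assumption is derived from the local BRST cohomology in \cite{H,TZ} for Yang--Mills theory, and in \cite{BFR} for four-dimensional gravity. That cohomology is unaffected by local canonical transformations, such as the redefinition of $B$ made above.

Let $F$ be a local functional supported in the interior of $\{f=1\}$. The quantum BV operator $\hat sF$ is the derivative of $\Qc$ at $V_f$ in the direction $F$. It is independent of $f$, does not enlarge supports, and satisfies $\hat s^2=0$ \cite{FR}. Counting degrees gives, for a linear field,
\begin{equation}\label{slin}
\hat s\Phi(u)=s\Phi(u)+\la\cdot\text{const}+O(\la^2).
\end{equation}

For any compactly supported local $F$, define the interacting field
\[
R_f(F)=\Sc(V_f)^{-1}\,T(e^{iV_f}\otimes F)\in\W[[\la]],
\]
evaluated on-shell and with all antifields set to zero. The term $\theta_0$ then drops out, so $R_f(\Phi(u))=\Phi(u)+O(\la)$. Causal factorization has these standard consequences \cite{BF}.
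\begin{itemize}
\item[(R1)] $R_f(F)$ depends only on $f$ near $J^-(\supp F)$. It lies in $\W(U)[[\la]]$ for each neighbourhood $U$ of $\supp F\cup(J^-(\supp F)\cap\supp f)$.
\item[(R2)] Interacting fields with spacelike separated supports commute.
\item[(R3)] If $\supp F'$ avoids $J^+(\supp F)$, the derivative of $R_f(F)$ with respect to the interaction, in the direction $F'$, is $i[R_f(F),R_f(F')]$.
\end{itemize}

\section{BRST charge and observables}

\subsection{The interacting BRST charge}

Let $\chi$ be a switch-on function. By (R1) we may define $R_\chi(F)=R_f(F)$, for any $f$ that equals $\chi$ near $J^-(\supp F)$.

Suppose $F'$ is given by a density supported in a slab $Z\supset Z_\chi$, not necessarily compactly. Write $F'=\sum_jF'_j$ with a locally finite partition of unity, and put $\ad R_\chi(F')=\sum_j[R_\chi(F'_j),\cdot\,]$. On elements supported in a compact set $C$ only finitely many terms contribute, by (R1) and the compactness of $J^+(J(C)\cap Z)\cap Z$. So $\ad R_\chi(F')$ is a derivation of $\W[[\la]]$ with continuous coefficients.

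The functional $q_f$ has ghost number $1$, hence no constant term. Euler's formula expresses it through its first derivatives, as the integral of a density that has the same support and depends locally on $f$. In particular $q_\chi$ is defined, and it is supported in $Z_\chi$. The formal sum $Q=R_\chi(q_\chi)$ is the BRST charge, and we put
\[
D_\chi=i\ad R_\chi(q_\chi).
\]

Part (i) below is the theorem of \cite{R}, in the form related to \cite{H,RS}. Part (ii) is a version of the algebraic adiabatic limit \cite{BF,CF}. We include the short proofs.

\begin{prop}\label{charge}
\begin{itemize}
\item[(i)] If $\supp F$ is late, then $D_\chi R_\chi(F)=R_\chi(\hat sF)$. Moreover $D_\chi=D_0+O(\la)$ and $D_\chi^2=0$.
\item[(ii)] For two switch-on functions there is a unique automorphism $\beta=1+O(\la)$ with continuous coefficients such that $\beta R_\chi(F)=R_{\chi'}(F)$ whenever $\supp F$ is late for both. It satisfies $\beta D_\chi=D_{\chi'}\beta$.
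\end{itemize}
\end{prop}
\begin{proof}
Suppose a derivation with continuous coefficients annihilates $R_\chi(\Phi(u))$ for all $u$ supported to the future of some Cauchy surface. Its lowest coefficient then annihilates all linear fields by (W2), and vanishes by (W1). So the derivation is zero. In the same way, an automorphism $1+O(\la)$ fixing these fields is the identity.

(i) Differentiate \eqref{MWI} in the direction $F$. On-shell the left-hand sides vanish, so
\[
R_f(q_f)=0,\qquad T(e^{iV_f}\otimes\hat sF)=-i\,T(e^{iV_f}\otimes q_f\otimes F).
\]
Let $q_-=\zeta q_\chi$, where the cutoff $\zeta$ equals $1$ near $J^-(\supp F)\cap Z_\chi$. Let $f=\chi$ near $J^-(\supp F\cup\supp\zeta)$, and put $q_+=q_f-q_-$. Then $\supp q_\pm$ avoids $J^\mp(\supp F)$. Causal factorization gives
\[
R_f(\hat sF)=-i\big(R_f(q_+)R_f(F)+(-1)^{|F|}R_f(F)R_f(q_-)\big)=i[R_f(q_-),R_f(F)].
\]
Taking $\zeta=1$ on a large enough set proves the first claim. The other two follow from \eqref{slin}, from $\hat s^2=0$ and from the uniqueness argument above.

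(ii) Put $\chi_\rho=\chi+\rho(\chi'-\chi)$. By (R3), $\partial_\rho R_{\chi_\rho}(F)$ is obtained by applying the derivation $-i\ad R_{\chi_\rho}(V_{\chi'-\chi})$ to $R_{\chi_\rho}(F)$. This derivation is $O(\la)$, so its Dyson series defines $\beta$. The remaining claims follow from the uniqueness argument.
\end{proof}

By uniqueness the maps $\beta$ compose correctly. They identify the pairs $(\W[[\la]],D_\chi)$ with a single differential algebra $(\F,D)$, and we call $\W[[\la]]$ its \emph{$\chi$-picture}. We always work with series of fixed ghost number, or finite sums of them. Each compactly supported local $F$ defines an interacting field $R(F)\in\F$, and $DR(F)=R(\hat sF)$. The \emph{leading term} $X_0\in\W$ of $X\in\F$ is the same in every picture.

\subsection{Local algebras}

Dressings are not polynomials in local fields, so the local algebras have to be completed. We do this by requiring Einstein causality.

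\begin{df}
An element $X\in\F$ is \emph{$n$-localized} in $\Oc$ if there is a compact $C\subset\Oc$ such that $[X,R(F)]=0$ modulo $\la^n$ for all $F$ supported spacelike to $C$. The algebra $\F(\Oc)$ consists of the elements that are $n$-localized in $\Oc$ for every $n$.
\end{df}

An element of $\F(\Oc)$ thus commutes exactly with all interacting fields spacelike to $\Oc$. The next lemma will also show that, order by order, it lies in the bicommutant of the fields in $\Oc$. The idea is to switch on the interaction just before a Cauchy surface, so that supports have almost no time to spread.

\begin{lemma}\label{thin}
Let $C\subset\Oc$ be compact and $n\ge1$. There are a switch-on function $\chi$ and late open sets $U_0\subset\dots\subset U_n$, with compact closures in $\Oc$, with the following properties in the $\chi$-picture.
\begin{itemize}
\item[(i)] $\W(U_0)$ contains all classes supported in $C$, and $J^-(\overline{U_0})\cap\supp\chi\subset\Oc$.
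\item[(ii)] If $X$ commutes modulo $\la^n$ with all $R(\Phi(u))$, $\supp u\subset U_n$, then it commutes modulo $\la^n$ with $\W(U_0)$.
\end{itemize}
In particular, by \textup{(R2)}, the elements of $\W(U_0)$ are $n$-localized in $\Oc$, with the compact set $\overline{U_n}$.
\end{lemma}
\begin{proof}
Take $t$ from Lemma \ref{geo} and put $\Sigma=\{t=0\}$. Choose relatively compact open subsets $A_j$ of $\Sigma\cap\Oc$ with $J(C)\cap\Sigma\subset A_0$ and $\overline{A_j}\subset A_{j+1}$. Let $\Diamond_j$ be the open domain of dependence of $A_j$, and put $U_j=\Diamond_j\cap\{|t|<\varepsilon\}$. By compactness, for small $\varepsilon$ we have
\[
J(\overline{A_n})\cap\{|t|\le2\varepsilon\}\subset\Oc,\qquad J^-(\overline{U_j})\cap\{t\ge-2\varepsilon\}\subset\Diamond_{j+1}\quad(j<n).
\]
Let $\chi$ have the slab $\{-2\varepsilon\le t\le-\varepsilon\}$. By (W2), $\W(U_j)=\W(\Diamond_j)$, and (i) follows. By (R1), $R_\chi(\Phi(u))\in\W(U_{j+1})[[\la]]$ whenever $\supp u\subset U_j$.

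Write $X=\sum\la^kX_k$. We show by induction on $k<n$ that $X_k$ commutes with $\W(U_{n-k})$. Let $\supp u\subset U_{n-k}$. The coefficient of $\la^k$ in $[X,R_\chi(\Phi(u))]$ is $[X_k,\Phi(u)]$ plus commutators of the $X_j$, $j<k$, with elements of $\W(U_{n-k+1})$. The latter vanish by induction. So $[X_k,\Phi(u)]=0$, and (W1) completes the step.
\end{proof}

\begin{prop}\label{net}
The algebra $\F(\Oc)$ contains all $R(F)$ with $\supp F\subset\Oc$. It is $\la$-adically complete and stable under $D$. Every $n$-localized element agrees modulo $\la^n$ with an element of $\F(\Oc)$. Taking the leading term gives an exact sequence of complexes
\begin{equation}\label{ses}
0\longrightarrow\F(\Oc)\xrightarrow{\ \la\ }\F(\Oc)\longrightarrow\W(\Oc)\longrightarrow0 .
\end{equation}
The net $\Oc\mapsto\F(\Oc)$ satisfies isotony, Einstein causality and the time-slice axiom.
\end{prop}
\begin{proof}
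The first claim is (R2). Completeness and isotony are immediate. Stability under $D$ follows from
\[
[DX,R(F)]=D[X,R(F)]\mp[X,R(\hat sF)].
\]
Note that $\la X$ is $n$-localized if and only if $X$ is $(n-1)$-localized. By (W3), the leading term of a $1$-localized element lies in $\W(\Oc)$.

We claim that every $n$-localized $X$ agrees modulo $\la^n$ with an $(n+1)$-localized element. For $n=0$ this is trivial. For $n\geq1$, Lemma \ref{thin} gives an $(n+1)$-localized $X'$ with leading term $X_0$. Then $(X-X')/\la$ is $(n-1)$-localized, so by induction it agrees modulo $\la^{n-1}$ with an $n$-localized $X''$. The element $X'+\la X''$ proves the claim.

Iterating the claim and passing to the limit, we obtain an element of $\F(\Oc)$ that agrees with $X$ modulo $\la^n$. The case $n=1$ shows that each element of $\W(\Oc)$ is a leading term, so \eqref{ses} is exact.

Let $X\in\F(\Oc_1)$. Subtracting leading terms successively, we write it modulo $\la^n$ as $\sum_{j<n}\la^jY_j$. Here each $Y_j$ is an element of some $\W(U_0)$ from Lemma \ref{thin}, taken in the corresponding picture. By part (ii) of that lemma, $X$ commutes modulo $\la^n$ with everything that commutes modulo $\la^n$ with the interacting fields in $\Oc_1$. This includes $\F(\Oc_2)$ if $\Oc_2$ is spacelike to $\Oc_1$.

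Finally, let $\Oc_1\subset\Oc_2$ contain a Cauchy surface of $\Oc_2$. By (W2) and \eqref{ses}, the inclusion $\F(\Oc_1)\subset\F(\Oc_2)$ is onto modulo $\la$. By completeness it is onto.
\end{proof}

\subsection{The algebra of observables}

We define $\A(\Oc)=H^0(\F(\Oc),D)$. These algebras inherit Einstein causality and the time-slice property from Proposition \ref{net}. The leading term defines a homomorphism
\[
\sigma:\A(\Oc)\to\Al(\Oc).
\]
We say that an element of $\Al(\Oc)$ \emph{extends} if it lies in the image of $\sigma$.

The first obstruction to extending is a derivation $d_1$ of ghost number $1$ on $H^\bullet(\W(\Oc),D_0)$. To compute $d_1[Y]$, choose $X\in\F(\Oc)$ with leading term $Y$, and take the class of the leading term of $DX/\la$.

\begin{lemma}\label{cartan}
On $H^\bullet(\W(\Oc),D_0)$ we have $\iota_\xi d_1+d_1\iota_\xi=\Lc_\xi$ for all $\xi\in\kk(\Oc)$.
\end{lemma}
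\begin{proof}
Let $Y$ be a cocycle. Apply Lemma \ref{thin} with $n=2$ to a compact set supporting $Y$. Denote by $D_1$ and $R_1$ the coefficients of $\la$ in $D_\chi$ and $R_\chi$. All elements of $\W(U_0)$ are $2$-localized with the same compact set, and $D$ preserves this property. By (W3) and its proof, $D_1$ therefore maps $\W(U_0)$ continuously into $\W(\Oc)$. By Proposition \ref{net}, $d_1$ is induced by $D_1$ on cocycles in $\W(U_0)$, and these include $Y$ and $\iota_\xi Y$.

Let $\supp u\subset U_0$. By \eqref{slin}, the coefficient of $\la$ in Proposition \ref{charge}(i) reads
\begin{equation}\label{order1}
D_1\Phi(u)+D_0R_1(\Phi(u))=T(s_1\Phi(u))+R_1(\gamma_0\Phi(u))+\text{const},
\end{equation}
where $s_1=\{S_1,\cdot\}$. All terms lie in $\W(\Oc)$, by (R1) and Lemma \ref{thin}(i).

Now $R_1(\Phi(u))$ is the first order retarded product of $\Phi(u)$ with the antifield-free part of $V_1$, cut off by $\chi$. The shift $\iota_\xi$ commutes with time-ordered products, so it acts on this interaction term. The linear counterterm in $V_1$ does not contain $c$. By Assumption \ref{a3}, the shifted interaction is supported where $\chi$ is not locally constant, hence in the slab. By (R3), applied to the free theory,
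\[
\iota_\xi R_1(\Phi(u))=N\Phi(u),
\]
where $N$ is the commutator with an odd element of $\W(\Oc)$ that does not depend on $u$.

Apply $\iota_\xi$ to \eqref{order1}. Since $\iota_\xi s_1\Phi=\Lc_\xi\Phi$ and $\iota_\xi\Phi(u)$ is a constant, we obtain
\[
\iota_\xi D_1+D_1\iota_\xi=\Lc_\xi+D_0N+ND_0
\]
on linear fields. Both sides are continuous derivations, so by (W1) they agree on $\W(U_0)$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let Assumptions \ref{a1}--\ref{a4} hold, and let $\Oc$ be a region.
\begin{itemize}
\item[(a)] If $\kk(\Oc)=0$, then every element of $\Al(\Oc)$ extends, and $H^k(\F(\Oc),D)=0$ for $k\neq0$.
\item[(b)] If $\Oc$ is spatially open, then every element that extends is annihilated by all $\Lc_\xi$, $\xi\in\kk(\Oc)$.
\item[(c)] Suppose that $\Oc$ is spatially open and that $\kk(\Oc)$ is the Lie algebra of a connected compact semisimple group acting by symmetries of the background on $\Oc$. Then every invariant element extends.
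\end{itemize}
In all three cases $\ker\sigma=\la\A(\Oc)$, and $\A(\Oc)\cong(\operatorname{im}\sigma)[[\la]]$ as $\mathbb C[[\la]]$-modules. Thus $\A(\Oc)$ is a flat deformation of the algebra $\operatorname{im}\sigma$.
\end{thm}
\begin{proof}
We suppress $\Oc$. The sequence \eqref{ses} gives the exact sequence
\[
H^{-1}(\W)\to\A\xrightarrow{\ \la\ }\A\xrightarrow{\ \sigma\ }\Al\to H^1(\F).
\]
In all three cases $H^{-1}(\W)=0$ by Proposition \ref{free}. So multiplication by $\la$ is injective on $\A$, and $\ker\sigma=\la\A$.

Choose a linear map $j$ from $\operatorname{im}\sigma$ to cocycles of $\F$ with $\sigma[j(a)]=a$. Each cocycle of ghost number $0$ can be written as $j(a)+DY+\la X'$, where $X'$ is again a cocycle. By iteration and completeness, the map $\sum\la^ka_k\mapsto[\sum\la^kj(a_k)]$ is onto $\A$. It is injective because $\A$ has no $\la$-torsion. This proves the last assertion.

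(a) Let $k\ne0$, and let $X\in\F$ be a cocycle of ghost number $k$. By Proposition \ref{free}(i), its leading term is exact. By \eqref{ses}, $X=DY+\la X'$ with $Y,X'\in\F$ and $DX'=0$. Iterating, $X$ is exact. In particular $H^1(\F)=0$, so $\sigma$ is onto.

(b) If $a$ extends, then $d_1a=0$. Also $\iota_\xi a\in H^{-1}(\W)=0$. Lemma \ref{cartan} gives $\Lc_\xi a=0$.

(c) We first show that each $z\in H^1(\W)$ with $d_1z=0$ lies in $d_1\Al$. Put $z(\xi)=\iota_\xi z\in\Al$. By Lemma \ref{cartan}, $\Lc_\xi z=d_1z(\xi)$. Apply $\iota_\eta$ and use $H^{-1}(\W)=0$ to get
\[
\Lc_\xi z(\eta)-\Lc_\eta z(\xi)=z([\xi,\eta]).
\]

We now follow the proof of Whitehead's lemma. After averaging $\omega|_{\Oc}$, the group acts on each variable of a kernel. The orbit of a kernel has wave front sets in one closed microcausal cone. Hence convolution with integrable functions on the group acts on $\W$, commutes with $D_0$, and acts on $\Al$. This applies to the group average $\mathrm{Av}$ and to the Green's operator $\mathcal G$ of the Casimir $\mathcal C=\sum_a\Lc_{\xi_a}^2$, for which $\mathcal G\mathcal C=1-\mathrm{Av}$. Here the basis $\xi_a$ is orthonormal for an invariant inner product.

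The cocycle identity gives $\mathrm{Av}\,z([\xi,\eta])=0$, so $\mathrm{Av}\,z=0$ by semisimplicity. It also gives $\mathcal Cz(\eta)=\Lc_\eta\sum_a\Lc_{\xi_a}z(\xi_a)$. Therefore $z(\eta)=\Lc_\eta y=\iota_\eta d_1y$, with $y=\mathcal G\sum_a\Lc_{\xi_a}z(\xi_a)$. By Proposition \ref{free}(ii), $z=d_1y$.

Now let $a\in\Al$ be invariant. Then $\iota_\xi d_1a=\Lc_\xi a=0$ for all $\xi$, so $d_1a=0$. Hence there is an $X\in\F$, with leading term representing $a$, such that $DX=O(\la^2)$.

Suppose that $DX=\la^nX'$ with $n\ge2$. Since $DX'=0$, the class $z$ of the leading term of $X'$ satisfies $d_1z=0$, so $z=d_1y$ for some $y$. Thus there is a $Y\in\F$ with $DY=\la X'+O(\la^2)$. The element $X-\la^{n-1}Y$ has the same leading term as $X$ and is closed modulo $\la^{n+1}$. These corrections converge to a cocycle extending $a$.
\end{proof}

\begin{cor}\label{gravity}
Consider pure Einstein gravity in dimension at least four, subject to Assumption \ref{a4}, and let $\Oc$ be a spatially open region. Then every observable of linearized gravity in $\Oc$ extends to an interacting observable in $\Oc$ if and only if $\Oc$ has no non-zero Killing field.
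\end{cor}
\begin{proof}
By parts (a) and (b), it suffices to show that a Killing field $\xi\ne0$ acts non-trivially on $\Al(\Oc)$. Choose a point $x$ and a null covector $k$ at $x$ with $k(\xi)\ne0$. Let $C$ be a compact neighbourhood of $x$, take $G$ from Lemma \ref{bog}, and put $A=1-GK^\dagger$. By \eqref{G}, $K^\dagger Au=0$ whenever $\supp u\subset C$, so $\ph(Au)$ is a cocycle.

Suppose that $\Lc_\xi$ acts trivially. Then $[\Lc_\xi\ph(Au),\ph(Av)]$ is an exact multiple of $1$, hence zero. So $A^\dagger\Lc_\xi\Delta A$ vanishes near $(x,x)$.

The propagator $\Delta$ is a Fourier integral operator whose principal symbol at $(x,k;x,k)$ is a non-zero multiple of the identity \cite{DH,IS}. In dimension at least four there is a traceless tensor $e$, transverse to $k$, with $\sk ee>0$. The principal symbol of $A$ fixes $e$. Hence the principal symbol of $A^\dagger\Lc_\xi\Delta A$, evaluated on $(e,e)$, is a non-zero multiple of $k(\xi)\sk ee$. This is a contradiction.
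\end{proof}

\begin{exa}[Backgrounds without symmetries]
Suppose that some region $\Oc_0$, however small, has no Killing field. This is the generic situation \cite{BCS}. Then Theorem \ref{main}(a) applies to every region $\Oc\supset\Oc_0$, even if $\Oc$ contains flat parts. For all $u,v$ supported in $\Oc$ with $K^\dagger u=K^\dagger v=0$, there are gauge invariant $X_u,X_v\in\F(\Oc)$ with
\[
X_u=\ph(u)+O(\la),\qquad[X_u,X_v]=i\sk u{\Delta v}+O(\la).
\]
To all orders they commute with every interacting field spacelike to $\Oc$.
\end{exa}

\begin{exa}[Minkowski spacetime]
Take gravity on $\Oc=M=\mathbb R^4$. By Theorem \ref{main}(b), a class that extends is invariant under infinitesimal spatial translations and, by integration, under finite ones. It therefore has representatives spacelike to any given compact set, and so it is central in $\Al(M)$. Hence no graviton mode has a localized extension, in agreement with \cite{DG}.
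\end{exa}

\begin{exa}[Yang--Mills theory]
Take a compact semisimple gauge group and the trivial connection. For each spatially open region, $\A(\Oc)$ is a flat deformation of the algebra of colour singlets in the free Wick algebra $\Al(\Oc)$.
\end{exa}

Two cases remain open. If $\kk(\Oc)$ does not come from a compact semisimple group, we have only the necessary condition (b). If the Cauchy surfaces are compact and $\kk(\Oc)\neq0$, a further effect appears. The shift $\iota_\xi$ is then the commutator with a linear antighost field $b_\xi$, and $Db_\xi=\la J_\xi$ for a cocycle $J_\xi$. By Lemma \ref{cartan}, the leading term of $J_\xi$ generates $\Lc_\xi$ in cohomology, while $\la[J_\xi]=0$ in $\A(\Oc)$. This is a perturbative form of Moncrief's linearization stability condition \cite{Mo}. It would be interesting to determine the whole algebra in that case.

\end{document}
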